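# ∞-CATEGORY THEORY IN AN ORDINARY COSMOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the formal theory of $\infty$-categories is a special case of classical enriched category theory. For any small collection of $\infty$-categories, enriched in any presentably symmetric monoidal $\infty$-category, we construct an ordinary locally presentable closed symmetric monoidal category $\mathcal V$ and an embedding of their homotopy 2-category of modules into that of $\mathcal V$-categories. The embedding preserves tensor products, ends and coends. It preserves and reflects functors, opposites, functor categories, weighted limits and pointwise Kan extensions. It follows that a universal statement about these notions holds for enriched $\infty$-categories if and only if it holds for ordinary enriched categories, so that a classical proof is all that is needed. The corresponding principle for categories enriched only in sets is false.

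The embedding exists for every small symmetric monoidal $(\infty,2)$-category with duals. It is therefore also a Freyd–Mitchell theorem for formal category theory.

## Contents

1. Introduction
2. Compact equipments
3. Generic objects
4. The embedding theorem
5. The transfer principle

## 1. Introduction

Theorems of category theory tend to remain true for $\infty$-categories, but they need new proofs. Riehl and Verity explained much of this phenomenon by showing that adjunctions, limits, fibrations, the Yoneda lemma and the calculus of modules can be treated in the *homotopy 2-category* of an $\infty$-cosmos [19, 20, 21]. Their arguments follow the formal category theory of Street and Wood [23, 24], and each theorem must still be proved again in that style. A classical proof that computes an end as an equalizer, or checks an equation one object at a time, does not apply. Limits in a homotopy 2-category are weak, and a natural transformation is not determined by its components. The same work recurs for enriched $\infty$-categories [5, 8, 9, 12]. This raises the question: can the classical theorems simply be *quoted*?

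For theorems about categories enriched in sets the answer is no, as we show in Proposition 5.2.1. Classical category theory, however, is largely developed over an arbitrary complete and cocomplete closed symmetric monoidal category, a *cosmos* in the sense of Bénabou, as in Kelly's book [11]. For such theorems the answer is yes.

In §2 we collect the relevant structure into the notion of a *compact equipment*: a symmetric monoidal $(\infty,2)$-category with duals, whose 1-cells are called *modules* and some of whose left adjoints are called *functors*. The main example is $\mathrm{Prof}(\mathcal W)$, formed by the $\infty$-categories enriched in a presentably symmetric monoidal $\infty$-category $\mathcal W$. Suitable choices of $\mathcal W$ give $(\infty,1)$-categories, $(\infty,n)$-categories, spectral categories and dg categories. Composites of modules are coends, and right liftings and right extensions are ends. Write $\mathfrak B_2$ for the homotopy 2-category of $\mathfrak B$.

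4.3.5. **Theorem** (embedding theorem)**.** *For any small compact equipment $\mathfrak B$ there is an ordinary locally presentable cosmos $\mathcal V$ and a symmetric monoidal homomorphism $\Phi\colon\mathfrak B_2\to\mathrm{Prof}(\mathcal V)$, written $A\mapsto\hat A$ on categories, with the following properties.*

*(i) $\Phi$ is locally faithful and full on invertible 2-cells. If every category of $\mathfrak B$ has a trace class, as all non-empty enriched $\infty$-categories do, then $\Phi$ may be chosen locally fully faithful.*

*(ii) $\Phi$ preserves and reflects right liftings and right extensions.*

*(iii) A module $M\colon A_1\otimes\dots\otimes A_k\nrightarrow B$ is a functor if and only if $\Phi M$ is a $\mathcal V$-functor $\hat A_1\otimes\dots\otimes\hat A_k\to\hat B$.*

*(iv) $\Phi$ preserves and reflects opposites and functor categories.*

Thus a homotopy coherent end becomes an ordinary equalizer of products. In §5 we define *universal sentences*. These assert that all categories, functors, modules and transformations in a given configuration satisfy some combination of equations and universal properties.

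5.1.3. **Theorem** (transfer principle)**.** *The following are equivalent for a universal sentence.*

*(i) It holds for $\mathcal V$-categories, for every ordinary locally presentable cosmos $\mathcal V$.*

*(ii) It holds for $\mathcal W$-enriched $\infty$-categories, for every presentably symmetric monoidal $\infty$-category $\mathcal W$.*

*(iii) It holds in every small compact equipment.*

The implication (i)$\Rightarrow$(ii) places no restriction on how (i) is proved. The implication (i)$\Rightarrow$(iii) is a completeness theorem: a universal sentence that is true over every base follows from the formal axioms.

The construction supplies each $\infty$-category $A$ with infinitely many *generic objects*. The objects of $\mathcal V$ are generated by modules whose variables have been set equal to generic objects, and the morphisms record which variables have been paired off by coends. Such pairings are one-dimensional bordisms. Any one module mentions only finitely many generic objects, so there is always a fresh one. A map defined at a fresh generic object carries all the coherence of a map out of the homotopy coend. We set this up in §3 and construct $\mathcal V$ in §4. The same proof, without truncation, represents every small symmetric monoidal $(\infty,2)$-category with duals by enriched $\infty$-categories and their modules (Theorem 4.2.1).

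The closest earlier embedding theorem that we know is due to Myers [15], who embeds a virtual equipment in the categories enriched in that same equipment. There the base has many objects and no symmetry, so theorems about cosmoi do not apply to it.

Several of our ingredients have precedents. Grothendieck constructions over the bordism category appear in the work of Lurie [13, §3.3] and Harpaz [6], and in Ramzi's description of free rigid commutative algebras [17]; see also [22]. The description of a closed symmetric monoidal higher category by the functor that its unit represents is studied by Haugseng [7]. Adjoining generic elements to a base goes back at least to Joyal and Tierney [10], and our use of fresh names is in the spirit of Gabbay and Pitts [4].

## 2. Compact equipments

In §2.1 we recall what we need about enriched $\infty$-categories, and in §2.2 we axiomatize it.

### 2.1. Enriched $\infty$-categories.

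A *base* is a presentably symmetric monoidal $\infty$-category $\mathcal W$. It is *ordinary* if it is a 1-category, that is, a locally presentable cosmos. Let $\mathrm{Pr}_{\mathcal W}$ be the symmetric monoidal $(\infty,2)$-category of presentable $\infty$-categories with an action of $\mathcal W$. Its 1-cells, which preserve colimits and the action, are called *linear functors*. An object $m$ of $\mathcal M\in\mathrm{Pr}_{\mathcal W}$ is *atomic* if $\hom(m,-)\colon\mathcal M\to\mathcal W$ preserves colimits and the action.

2.1.1. *Recall.* For (a) and (b) see [18, Theorems A–D, Corollary E], and for (c) see [1, Theorem 1.7]. Over an ordinary base these facts are classical [11].

(a) A small $\mathcal W$-category $A$ is the same as an object $P(A)\in\mathrm{Pr}_{\mathcal W}$, its presheaves, with a small set of *marked* objects that are atomic and generate it under colimits and the action. The hom-objects of $A$ are those between marked objects. A functor $A\to B$ is a linear functor $P(A)\to P(B)$ that preserves marked objects up to isomorphism.

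(b) The tensor product $A\otimes B$ is $P(A)\otimes_{\mathcal W}P(B)$, marked by the objects $a\otimes b$. Its hom-objects are the tensor products of those of $A$ and $B$.

(c) $P(A)$ is dualizable. Its dual is $P(A^{\mathrm{op}})$, marked by the functionals $\hom(a,-)$.

A *module* $A\nrightarrow B$ is a linear functor $P(A)\to P(B)$. Small $\mathcal W$-categories and modules form a symmetric monoidal $(\infty,2)$-category with duals $\mathrm{Prof}(\mathcal W)$. For ordinary $\mathcal W$ this is the usual compact closed bicategory of enriched profunctors [3].

### 2.2. The axioms.

2.2.1. **Definition.** A *compact equipment* consists of the following data:

- a symmetric monoidal $(\infty,2)$-category with duals $\mathfrak B$, whose 1-cells are called *modules*;
- a collection of *categories*, each with an underlying object of $\mathfrak B$, so that every object arises;
- operations $1$, $\otimes$ and $(-)^{\mathrm{op}}$ on categories, lifting the unit, the tensor product and the dual;
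- for each pair of categories, an isomorphism-closed class of left adjoint modules, called *functors*.

Functors must be closed under composition, tensor product, and the operation that sends $f\colon A\to B$ to the dual $f^{\mathrm{op}}\colon A^{\mathrm{op}}\to B^{\mathrm{op}}$ of its right adjoint $f^*$. They must include the identities, the associativity, unit and symmetry equivalences, the canonical equivalences $1^{\mathrm{op}}\simeq1$, $(A\otimes B)^{\mathrm{op}}\simeq A^{\mathrm{op}}\otimes B^{\mathrm{op}}$ and $A^{\mathrm{op\,op}}\simeq A$, and the inverses of all these.

By Recollection 2.1.1, $\mathrm{Prof}(\mathcal W)$ is a compact equipment. So is any symmetric monoidal $(\infty,2)$-category with duals, with all left adjoints as functors. The homotopy 2-category $\mathfrak B_2$, whose hom-categories are the homotopy categories of those of $\mathfrak B$, is again a compact equipment.

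A *right lifting* through a module $u$ is a couniversal arrow for postcomposition with $u$. A *right extension* along $u$ is a couniversal arrow for precomposition. In $\mathrm{Prof}(\mathcal W)$ both always exist, by the adjoint functor theorem.

2.2.2. **Definition.** A module $A'\otimes A\nrightarrow1$ *exhibits $A'$ as the opposite of $A$* if its transpose $A'\nrightarrow A^{\mathrm{op}}$ is a functor with an inverse that is a functor.

A functor $e\colon E\otimes A\to B$ *exhibits $E$ as the functor category* from $A$ to $B$ if

(a) every functor $Z\otimes A\to B$ is isomorphic to $e(g\otimes A)$ for some functor $g\colon Z\to E$; and

(b) the identity 2-cell exhibits $\mathrm{id}_E$ as the right lifting in $\mathfrak B_2$ of the transpose $E\nrightarrow A^{\mathrm{op}}\otimes B$ through itself.

In $\mathrm{Prof}(\mathcal W)$, condition (b) says that $E\to P(A^{\mathrm{op}}\otimes B)$ is fully faithful. Given this, (a) is equivalent to its case $Z=1$, and says that the image consists of all the functors. So this is the usual functor category.

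2.2.3. **Definition.** A *trace class* for $A$ is a 2-cell $\mathrm{id}_1\Rightarrow\mathrm{tr}(\mathrm{id}_A)$. Here $\mathrm{tr}(\mathrm{id}_A)\colon1\nrightarrow1$ is the composite of coevaluation and evaluation.

Any functor $a\colon1\to A$ provides a trace class, namely $\mathrm{id}_1\Rightarrow a^*a\cong\mathrm{tr}(aa^*)\Rightarrow\mathrm{tr}(\mathrm{id}_A)$.

## 3. Generic objects

Fix a small compact equipment $\mathfrak B$. Let $\mathcal P$ be its underlying symmetric monoidal $\infty$-category, and let
$$\Gamma=\hom(1,-)\colon\mathcal P\to\mathrm{Cat}_\infty .$$
This functor is lax symmetric monoidal, and we write $\boxtimes$ for its structure maps. Duality gives $\hom(A,B)\simeq\Gamma(A^{\mathrm{op}}\otimes B)$.

In §3.1 we enlarge each $\Gamma(B)$ by allowing free variables. In §3.2 we prove the two lemmas on which the paper rests, and in §3.3 we pass to ordinary categories.

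### 3.1. Modules with free variables.

3.1.1. *Recall.* Let $\mathrm{Cob}$ be the symmetric monoidal $\infty$-category of compact oriented 0-manifolds and bordisms. Its mapping spaces have one component for each diffeomorphism class of bordisms. That component is contractible if the bordism has no circles. In general its fundamental group is the group of permutations of the circles.

The cobordism hypothesis in dimension one [13], [6, Theorem 1.1] says that, for any symmetric monoidal $\infty$-category with duals, evaluation at a point identifies symmetric monoidal functors out of $\mathrm{Cob}$ with objects.

Choose a countably infinite set of *names of type $A$* for each category $A$, disjoint for different $A$. Let $\mathrm{Cob}_\Lambda$ be the version of $\mathrm{Cob}$ in which each component of a manifold is labelled by a name. It is the coproduct of one copy of $\mathrm{Cob}$ for each name. Its mapping spaces are the finitely supported products of those of the copies.

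A name $x$ of type $A$ gives two labelled points $x^+$ and $x^-$. We put $|x^+|=A$ and $|x^-|=A^{\mathrm{op}}$, and we often write $x$ for $x^+$. For a labelled point $s$, let $\bar s$ be the oppositely oriented point. For a labelled 0-manifold $S$, let $|S|=\bigotimes_{s\in S}|s|$. By Recollection 3.1.1 there is a symmetric monoidal functor
$$Z\colon\mathrm{Cob}_\Lambda\to\mathcal P,\qquad Z(S)\simeq|S|^{\mathrm{op}} .$$

3.1.2. **Construction.** Lax symmetric monoidal functors to $\mathrm{Cat}_\infty$ correspond to symmetric monoidal cocartesian fibrations, in which the tensor product preserves cocartesian arrows [16]. Form this fibration over $\mathrm{Cob}_\Lambda\times\mathcal P$ for the functor $(S,B)\mapsto\Gamma(Z(S)\otimes B)$. Its composite with the projection to $\mathcal P$ is again such a fibration. It therefore defines a lax symmetric monoidal functor $B\mapsto\mathcal C_B$, which has the following description.

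- An object of $\mathcal C_B$ is a pair $(S,M)$ with $M\in\Gamma(Z(S)\otimes B)$. Equivalently, $M$ is a module $|S|\nrightarrow B$.
- The projection $\mathcal C_B\to\mathrm{Cob}_\Lambda$ is a cocartesian fibration. The space of maps $(S,M)\to(T,N)$ over a bordism $g$ is $\mathrm{Map}(g_!M,N)$, where $g_!=\Gamma(Z(g)\otimes B)$.
- A module $u\colon B\nrightarrow B'$ acts by $u_!(S,M)=(S,uM)$.
- The external product is $(S,M)\boxtimes(T,N)=(S\sqcup T,M\boxtimes N)$.

Both $u_!$ and $\boxtimes$ preserve cocartesian arrows. The inclusion of the fibre over the empty manifold is a monoidal natural transformation $\gamma\colon\Gamma\to\mathcal C$.

Put $\langle S\rangle=(S,\mathrm{id})\in\mathcal C_{|S|}$. Then $\langle S\rangle$ is the external product of the objects $\langle s\rangle$ for $s\in S$, and $(S,M)=M_!\langle S\rangle$. For a name $x$ of type $A$, we call $\langle x\rangle\in\mathcal C_A$ a *generic object* of $A$.

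### 3.2. Contraction and evaluation.

3.2.1. **Definition.** A name $x$ *occurs* in $(S,M)$ if it labels a point of $S$. An *$x$-contraction* is a cocartesian arrow whose bordism is the disjoint union of an invertible bordism and one cap $x^+\sqcup x^-\to\emptyset$.

The functors $u_!$, $\zeta\boxtimes-$ and $-\boxtimes\zeta$ preserve $x$-contractions.

3.2.2. **Lemma** (fresh names)**.** *Let $p\colon\zeta'\to\zeta$ be an $x$-contraction, and suppose that $x$ occurs neither in $\zeta$ nor in $\eta$. Then $p^*\colon\mathrm{Map}(\zeta,\eta)\to\mathrm{Map}(\zeta',\eta)$ is an equivalence.*

*Proof.* Since $p$ is cocartesian, $p^*$ is a pullback of the corresponding map between mapping spaces of $\mathrm{Cob}_\Lambda$. We examine that map one name at a time. For a name other than $x$ it is composition with an invertible bordism. For $x$ it is the map $\mathrm{Cob}(\emptyset,\emptyset)\to\mathrm{Cob}(x^+\sqcup x^-,\emptyset)$ that adds a cap. This is an equivalence, because a bordism from $x^+\sqcup x^-$ to $\emptyset$ consists of one arc and some circles. □

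3.2.3. **Lemma** (evaluation)**.** *Let $s$ be a labelled point with $|s|=A$. Then $\langle s\rangle\boxtimes-\colon\mathcal C_B\to\mathcal C_{A\otimes B}$ has a right adjoint $\xi\mapsto\xi(s)$, given by*
$$(S,M)(s)=(\bar s\sqcup S,\,M)$$
*under the identification $Z(\bar s)\simeq A$. Moreover:*

*(i) any contraction $\langle s\rangle\boxtimes\theta\to\xi$ whose cap contains the point of $\langle s\rangle$ is a counit;*

*(ii) the functor $(-)(s)$ preserves $y$-contractions for every name $y$;*

*(iii) the canonical map $\xi(s)\boxtimes\zeta\to(\xi\boxtimes\zeta)(s)$ is invertible.*

*Proof.* Let $c\colon s\sqcup\bar s\sqcup S\to S$ be the cap. Consider the functor
$$k\colon\Gamma(Z(\bar s)\otimes Z(S)\otimes B)\to\Gamma(Z(S)\otimes A\otimes B),\qquad k(N)=c_!(\mathrm{coev}\boxtimes N).$$
By the triangle identity, $k$ is induced by $Z(\bar s)\simeq A$ and a symmetry. So it is an equivalence. A contraction as in (i) has the form $\langle s\rangle\boxtimes(\bar s\sqcup S,N)\to(S,kN)$. Hence every $\xi$ receives one, with $\theta$ given by the stated formula.

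For $\theta'=(S',N')$, such a contraction induces a map
$$\mathrm{Map}(\theta',\theta)\to\mathrm{Map}(\langle s\rangle\boxtimes\theta',\xi).$$
This lies over the duality equivalence $\mathrm{Cob}_\Lambda(S',\bar s\sqcup S)\simeq\mathrm{Cob}_\Lambda(s\sqcup S',S)$. On the fibre over $g$ it is the map $\mathrm{Map}(g_!N',N)\to\mathrm{Map}(kg_!N',kN)$, which is an equivalence. This proves the adjunction and (i).

For (ii), let $p\colon\xi\to\xi'$ be cocartesian over $g$, and let $q\colon\xi(s)\to\theta'$ be cocartesian over $\bar s\sqcup g$. The composite of the counit with $p$ factors as the cocartesian arrow $\langle s\rangle\boxtimes q$ followed by a cocartesian arrow over the cap. The latter is a counit by (i). So $p(s)\simeq q$, which is a $y$-contraction if $p$ is.

The map in (iii) is adjoint to the external product of a counit with $\zeta$. That product is again a counit, by (i). □

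### 3.3. Two ordinary quotients.

Suppose for the moment that $\mathfrak B=\mathfrak B_2$. A morphism $(S,M)\to(T,N)$ of the homotopy category $h\mathcal C_B$ is then a pair $(g,\alpha\colon g_!M\to N)$, taken up to isomorphism of bordisms. Circles in $g$ produce morphisms $\gamma M\to\gamma N$ that do not come from $\Gamma(B)$. Trace classes allow us to remove them.

3.3.1. **Construction.** Suppose that a trace class has been chosen for every category. For each name $x$ this gives a map $\tau_x\colon\mathrm{id}_1\to d_x$ in $\Gamma(1)$, where $d_x$ is the value of $Z$ on the circle labelled $x$. Write a bordism $g$ as the union of a circle-free bordism $g_0$ and circles labelled $x_1,\dots,x_n$. Then $g_!M\cong d_{x_1}\boxtimes\dots\boxtimes d_{x_n}\boxtimes g_{0!}M$. Put
$$\rho(g,\alpha)=\bigl(g_0,\ \alpha\circ(\tau_{x_1}\boxtimes\dots\boxtimes\tau_{x_n}\boxtimes\mathrm{id})\bigr).$$
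This is unchanged by permuting circles with the same label, by naturality of the symmetry of $\Gamma(1)$.

The functors $g_!$ and $u_!$ commute with the action of $\Gamma(1)$, so trace classes may be inserted into the circles of a composite in any order. Therefore
$$\rho(\varphi\psi)=\rho(\rho\varphi\circ\rho\psi),\qquad\rho(\varphi\boxtimes\psi)=\rho\varphi\boxtimes\rho\psi,\qquad\rho(u_!\varphi)=u_!\rho\varphi .$$
Thus $\rho\varphi=\rho\psi$ defines a congruence on $h\mathcal C_B$, and the quotients $\mathcal C_B^\tau$ again form a lax symmetric monoidal functor of $B$. Each morphism of $\mathcal C_B^\tau$ has a unique circle-free representative in $h\mathcal C_B$.

3.3.2. **Notation.** We treat three cases together.

- Case $(\infty)$: $\mathcal D=\mathcal C$.
- Case $(h)$: $\mathfrak B=\mathfrak B_2$ and $\mathcal D=h\mathcal C$.
- Case $(\tau)$: $\mathfrak B=\mathfrak B_2$, trace classes are given, and $\mathcal D=\mathcal C^\tau$.

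The last two are the *ordinary cases*. We write $\mathrm{Hom}$ for mapping spaces in the first case and for hom-sets in the others. A contraction in $\mathcal D$ is the image of one in $\mathcal C$.

Lemmas 3.2.2 and 3.2.3 hold for $\mathcal D$ in every case. In case $(h)$, apply $\pi_0$. In case $(\tau)$, note that the bijections in those lemmas neither create nor destroy circles, so they restrict to the circle-free representatives.

3.3.3. **Lemma.**

*(i) The functor $\gamma\colon\Gamma(B)\to\mathcal D_B$ is a monomorphism on each $\mathrm{Hom}$ and is full on isomorphisms. In case $(\tau)$ it is fully faithful.*

*(ii) If $(S,M)\cong(T,N)$ in $\mathcal D_B$, then there is a bijection $S\cong T$, preserving labels and orientations, under which $M\cong N$.*

*(iii) Let $u\colon B\nrightarrow B'$. A map $\epsilon\colon uR\to N$ is couniversal for $\Gamma(u)$ if and only if $\gamma\epsilon$ is couniversal for $u_!\colon\mathcal D_B\to\mathcal D_{B'}$.*

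*Proof.* The empty bordism spans a contractible component of $\mathrm{Cob}_\Lambda(\emptyset,\emptyset)$. The part of $\mathrm{Hom}(\gamma M,\gamma N)$ over it is $\mathrm{Hom}(M,N)$, and in case $(\tau)$ there is no other part.

In an isomorphism, every arc must join the source to the target. Composing such bordisms creates no circles, and in cases $(\infty)$ and $(h)$ it removes none. So an isomorphism lies over a bijection, and its component $\alpha$ is invertible. This proves (i) and (ii).

For (iii), consider the map
$$\mathrm{Hom}((S,W),\gamma R)\to\mathrm{Hom}(u_!(S,W),\gamma N)$$
induced by $\gamma\epsilon$. It preserves the underlying bordism. Over $g$ it is the map $\mathrm{Hom}(g_!W,R)\to\mathrm{Hom}(u\,g_!W,N)$ induced by $\epsilon$. In case $(h)$ we must also pass to orbits under permutations of circles, and in case $(\tau)$ only circle-free $g$ arise. If $\epsilon$ is couniversal, all these maps are invertible. For the converse, take $S$ and $g$ empty. □

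## 4. The embedding theorem

We now complete the categories $\mathcal D_B$ under colimits in such a way that the generic objects generate. We construct the base in §4.1, treat modules in §4.2, and treat functors in §4.3.

### 4.1. The base.

4.1.1. **Definition.** Let $X$ be an infinite set of names and let $\mathsf F(X)$ be its poset of finite subsets. A *generic cube* is a functor $D\colon\mathsf F(X)^{\mathrm{op}}\to\mathcal D_B$ such that $D(I\cup\{x\})\to D(I)$ is an $x$-contraction whenever $x\notin I$. We regard it as a cocone with vertex $D(\emptyset)$ under its restriction to the non-empty subsets.

4.1.2. **Lemma.** *Every generic cube is a colimit cocone in $\mathcal D_B$.*

*Proof.* Fix $\eta$ and put $H(I)=\mathrm{Hom}(D(I),\eta)$. Choose $x\in X$ occurring neither in $\eta$ nor in $D(\emptyset)$. Then $x$ does not occur in $D(I)$ when $x\notin I$. By Lemma 3.2.2, the map $H(I)\to H(I\cup\{x\})$ is invertible for every $I$.

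The functor $I\mapsto I\cup\{x\}$, from non-empty subsets to subsets containing $x$, is a left adjoint. So restriction along it does not change limits. Hence
$$\lim_{I\ne\emptyset}H(I)\simeq\lim_{I\neq\emptyset}H(I\cup\{x\})\simeq\lim_{J\ni x}H(J)\simeq H(\{x\})\simeq H(\emptyset),$$
compatibly with the canonical maps from $H(\emptyset)$. □

4.1.3. **Construction.** Let $\mathcal V_B$ consist of the presheaves on $\mathcal D_B$ that send generic cubes to limit cones. The presheaves take values in spaces in case $(\infty)$ and in sets in the ordinary cases.

The generic cubes form a small set up to isomorphism. So $\mathcal V_B$ is an accessible localization of the presheaf category. It is the universal cocompletion of $\mathcal D_B$ in which generic cubes are colimits. By Lemma 4.1.2 it contains the representables, and we identify $\mathcal D_B$ with a full subcategory of $\mathcal V_B$.

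Passing to presheaves preserves lax symmetric monoidal structure [14, 4.8.1.10]. The functors $u_!$, $\zeta\boxtimes-$ and $-\boxtimes\zeta$ preserve generic cubes, so the localizations are compatible with this structure in the sense of [14, 2.2.1.9]. Thus $B\mapsto\mathcal V_B$ is a lax symmetric monoidal functor to presentable $\infty$-categories, and $\mathcal D_B\subset\mathcal V_B$ is a monoidal natural transformation.

In particular $\mathcal V:=\mathcal V_1$ is a base, which is ordinary in the ordinary cases. It acts on each $\mathcal V_B$, and we obtain a lax symmetric monoidal functor
$$F\colon\mathcal P\to\mathrm{Pr}_{\mathcal V},\qquad FB=\mathcal V_B .$$

4.1.4. **Proposition.**

*(i) If $|s|=A$, then $\langle s\rangle\boxtimes-\colon\mathcal V_B\to\mathcal V_{A\otimes B}$ has a colimit-preserving right adjoint $(-)(s)$ extending that of Lemma 3.2.3. The canonical map $\Psi(s)\boxtimes\Theta\to(\Psi\boxtimes\Theta)(s)$ is invertible. In particular $\langle s\rangle\in\mathcal V_A$ is atomic, with $\hom(\langle s\rangle,\Psi)=\Psi(s)$.*

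*(ii) If $X$ is any infinite set of names of type $A$, then $\mathcal V_{A\otimes B}$ is generated under colimits by the objects $\langle x\rangle\boxtimes\theta$ with $x\in X$ and $\theta\in\mathcal D_B$.*

*Proof.* (i) Both adjoints of Lemma 3.2.3 preserve generic cubes. So they extend to colimit-preserving functors, along with their unit and counit. The canonical map is invertible on representables, and both of its sides preserve colimits in each variable.

(ii) Let $c_x=\langle x\rangle\boxtimes(-)(x)$. This is an endofunctor of $\mathcal D_{A\otimes B}$ with a counit $\epsilon_x\colon c_x\to\mathrm{id}$. Enumerate $X$. Horizontal composition of the counits defines a functor from $\mathsf F(X)^{\mathrm{op}}$ to endofunctors, sending $\{x_1<\dots<x_n\}$ to $c_{x_1}\cdots c_{x_n}$.

Evaluate this functor at an object $\xi$. Each edge in the direction $x$ is obtained by applying functors $c_y$ to a component of $\epsilon_x$. It is therefore an $x$-contraction, by Lemma 3.2.3. So we have a generic cube with vertex $\xi$, all of whose other terms have the stated form. It is a colimit in $\mathcal V_{A\otimes B}$, and the objects $\xi$ generate. □

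By Recollection 2.1.1(a), $\mathcal V_A$ is therefore the category of presheaves on the $\mathcal V$-category spanned by any infinite set of generic objects $\langle x\rangle$ of $A$.

4.1.5. **Proposition.** *The functor $F$ is strong symmetric monoidal.*

*Proof.* It preserves the unit by definition. Consider the comparison $\mathcal V_A\otimes_{\mathcal V}\mathcal V_B\to\mathcal V_{A\otimes B}$. Let $x,x'$ range over names of type $A$, and $y,y'$ over names of type $B$.

The objects $\langle x\rangle\otimes\langle y\rangle$ are atomic generators of the source, by Recollection 2.1.1(b). Their images $\langle x\rangle\boxtimes\langle y\rangle$ are atomic generators of the target, by two applications of Proposition 4.1.4. On hom-objects the comparison is the composite
$$\langle x'\rangle(x)\boxtimes\langle y'\rangle(y)\to\bigl(\langle x'\rangle(x)\boxtimes\langle y'\rangle\bigr)(y)\to\bigl(\langle x'\rangle\boxtimes\langle y'\rangle\bigr)(x)(y),$$
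since both are adjoint to the external product of the counits. These maps are invertible by Proposition 4.1.4(i). So the comparison is an equivalence, by Recollection 2.1.1(a). □

### 4.2. Modules.

Since $F$ is symmetric monoidal, it preserves duals. We obtain functors
$$\Phi_{A,B}\colon\ \hom(A,B)\simeq\Gamma(A^{\mathrm{op}}\otimes B)\xrightarrow{\ \gamma\ }\mathcal V_{A^{\mathrm{op}}\otimes B}\simeq\mathrm{Pr}_{\mathcal V}(FA,FB).$$

4.2.1. **Theorem.** *In each of the three cases, $F\colon\mathcal P\to\mathrm{Pr}_{\mathcal V}$ is a symmetric monoidal functor whose values are presheaf categories of small $\mathcal V$-categories. The functors $\Phi_{A,B}$ are monomorphisms on each $\mathrm{Hom}$, are full on isomorphisms, and preserve and reflect right liftings and right extensions. In case $(\tau)$ they are fully faithful.*

*Proof.* By Propositions 4.1.4 and 4.1.5 and Lemma 3.3.3(i), only the claim about liftings and extensions remains.

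Under duality, postcomposition with a module $v$ is $\Gamma(u)$ for $u=\mathrm{id}\otimes v$. Precomposition is $\Gamma(u)$ for $u=v^\vee\otimes\mathrm{id}$, where $v^\vee$ is the dual of $v$. The corresponding operation in $\mathrm{Pr}_{\mathcal V}$ is $F(u)$. So we must show that $\epsilon\colon uR\to N$ is couniversal for $\Gamma(u)$ if and only if the induced map
$$\mathrm{Hom}(\Psi,\gamma R)\to\mathrm{Hom}(F(u)\Psi,\gamma N)$$
is invertible for all $\Psi$. Both sides turn colimits in $\Psi$ into limits. We may therefore take $\Psi$ representable and apply Lemma 3.3.3(iii). □

4.2.2. *Observation.* In the ordinary cases, $F$ and the functors $\Phi_{A,B}$ form a symmetric monoidal homomorphism of bicategories $\Phi$.

Indeed, $F$ is such a homomorphism on the sub-bicategory that has only the invertible 2-cells. There it agrees with the $\Phi_{A,B}$ by the Yoneda lemma, since the core of $\Gamma$ is represented by $1$, and both $\gamma$ and $F$ send $\mathrm{id}_1$ to the unit of $\mathcal V$.

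Under $\hom(A,B)\simeq\Gamma(A^{\mathrm{op}}\otimes B)$, the composition and tensor product functors are each given by $\boxtimes$ followed by $\Gamma(u)$, with $u$ built from evaluations and symmetries. The same description holds in $\mathrm{Pr}_{\mathcal V}$. Since $\gamma$ is a monoidal natural transformation, the constraints of $F$ are natural in all 2-cells. The coherence axioms involve only invertible 2-cells, so they are inherited from $F$.

### 4.3. Functors.

From now on we are in an ordinary case. To recover functors from modules, we must mark the right objects of $\mathcal V_B$.

4.3.1. **Definition.** A *term of type $B$* is an object $(S,f)\in\mathcal D_B$ in which $f\colon|S|\to B$ is a functor. Let $\hat B$ be the full $\mathcal V$-subcategory of $\mathcal V_B$ spanned by the terms.

By Lemma 3.3.3(ii), being a term is invariant under isomorphism in $\mathcal D_B$. A term $f_!\langle S\rangle$ is atomic, because $\langle S\rangle$ is atomic and $\Phi f$ has the linear right adjoint $\Phi f^*$. The generic objects are terms, so $\mathcal V_B=P(\hat B)$. Thus $\Phi$ takes values in $\mathrm{Prof}(\mathcal V)$. Terms are closed under $\boxtimes$, and under $f_!$ for every functor $f$.

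4.3.2. **Lemma.** *Under the duality between $\mathcal V_A$ and $\mathcal V_{A^{\mathrm{op}}}$, the functional $\hom(\langle s\rangle,-)$ corresponds to $\langle\bar s\rangle$, and $\hat A^{\mathrm{op}}\simeq\widehat{A^{\mathrm{op}}}$.*

*Proof.* For atomic $a$, write $a^\vee$ for the object corresponding to $\hom(a,-)$. It is obtained by applying $\hom(a,-)\otimes\mathrm{id}$ to $\gamma(\mathrm{coev})\in\mathcal V_{A\otimes A^{\mathrm{op}}}$. Hence
$$\langle s\rangle^\vee=(\emptyset,\mathrm{coev})(s)=(\bar s,\mathrm{coev})=\langle\bar s\rangle .$$
We have $(a\boxtimes b)^\vee\cong a^\vee\boxtimes b^\vee$. For a functor $f$ we also have $(f_!a)^\vee\cong f^{\mathrm{op}}_!a^\vee$, since $\hom(f_!a,-)\cong\hom(a,f^*_!-)$. So $(-)^\vee$ sends terms to terms. As $a^{\vee\vee}\cong a$, it reaches every term. Now apply Recollection 2.1.1(c). □

The next result says that a family of representables, indexed by the generic objects, is itself representable.

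4.3.3. **Proposition** (descent)**.** *Let $\Psi\in\mathcal V_{A\otimes B}$. If $\Psi(x)$ is representable for every name $x$ of type $A$, then $\Psi$ is representable.*

*Proof.* Put $[x,y]=\hom(\langle x\rangle,\langle y\rangle)=\langle y\rangle(x)$. Its underlying 0-manifold is $x^-\sqcup y^+$. For any infinite set $G$ of names of type $A$, Propositions 4.1.4 and 4.1.5 identify $\mathcal V_{A\otimes B}$ with the category of $\mathcal V_B$-valued presheaves on the $\mathcal V$-category $G$ with these hom-objects. The action maps
$$a_{xy}\colon[x,y]\boxtimes\Psi(y)\to\Psi(x)$$
are obtained by applying $(-)(x)$ to the counit $\langle y\rangle\boxtimes\Psi(y)\to\Psi$.

For representable $\xi$, we write $b_{xy}$ for the action maps of $\xi$. They are $y$-contractions, by Lemma 3.2.3. In particular, so is the composition map $m_{xyz}\colon[x,y]\boxtimes[y,z]\to[x,z]$.

*Step 1: we determine where each name occurs.* For a name $l$, let $\pi_l$ be the functor on $\mathcal D_B$ that keeps only the points and arcs labelled $l$. It takes values in the category of 0-manifolds and bordisms in which circles are discarded. In that category, if the identity of $S$ factors through $T$, then $S$ has at most as many points as $T$.

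Fix a name $w$ of type $A$. Let $G$ be the infinite set of names of type $A$, other than $w$, that do not occur in $\Psi(w)$.

Let $l\in G$ and $x\ne l$. The associativity and unit laws give
$$\pi_l(a_{xw})\,\pi_l(a_{wx})=\pi_l(a_{xx})=\mathrm{id}.$$
So the identity of $\pi_l\Psi(x)$ factors through $\pi_l\Psi(w)=\emptyset$. Thus $l$ does not occur in $\Psi(x)$.

Now put $S=\pi_l\Psi(l)$, and write
$$\mu=\pi_l(a_{lw})\colon l^-\to S,\qquad\nu=\pi_l(a_{wl})\colon l^+\sqcup S\to\emptyset .$$
Associativity for $(l,w,l)$ gives $\pi_l(a_{ll})=\mu\circ(l^-\sqcup\nu)$. The unit law then shows that the identity of $S$ factors through the single point $l^-$. So $S$ has at most one point. Since it receives a bordism from $l^-$, we have $S=l^-$.

By the formula of Lemma 3.2.3, for each $l\in G$ we may therefore write $\Psi(l)=\xi_l(l)$, where $\xi_l\in\mathcal D_{A\otimes B}$ and no name from $G$ occurs in $\xi_l$.

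*Step 2: we compare the objects $\xi_l$.* All names now lie in $G$. The map
$$\mathrm{Hom}(\xi_y,\xi_x)\to\mathrm{Hom}(\xi_y(x),\xi_x(x)),\qquad t\mapsto t(x),$$
is bijective. Indeed, under the adjunction it is precomposition with a counit, which is an $x$-contraction, so Lemma 3.2.2 applies. If $x\ne y$, the same lemma applies to $b_{xy}\colon[x,y]\boxtimes\xi_y(y)\to\xi_y(x)$. Hence there is a unique $t_{xy}\colon\xi_y\to\xi_x$ with
$$a_{xy}=t_{xy}(x)\circ b_{xy}. \tag{4.3.3a}$$

Let $y\ne x,z$. Associativity of both actions and naturality of $b$ give
$$a_{xz}\circ(m_{xyz}\boxtimes\mathrm{id})=a_{xy}\circ(\mathrm{id}\boxtimes a_{yz})=(t_{xy}t_{yz})(x)\circ b_{xz}\circ(m_{xyz}\boxtimes\mathrm{id}).$$
The map $m_{xyz}\boxtimes\mathrm{id}$ is a $y$-contraction, and $y$ occurs neither in its target nor in $\Psi(x)$. So it may be cancelled, and $a_{xz}=(t_{xy}t_{yz})(x)\circ b_{xz}$.

If $x\neq z$, this says that $t_{xy}t_{yz}=t_{xz}$. If $x=z$, composing with the unit of $[x,x]$ gives $t_{xy}t_{yx}=\mathrm{id}$, and then $a_{xx}=b_{xx}$. Put $t_{xx}=\mathrm{id}$. Then (4.3.3a) and the equation $t_{xy}t_{yz}=t_{xz}$ hold for all $x,y,z\in G$.

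Fix $l\in G$. The isomorphisms $t_{xl}(x)\colon\xi_l(x)\to\Psi(x)$ commute with the actions, because
$$a_{xy}\circ(\mathrm{id}\boxtimes t_{yl}(y))=(t_{xy}t_{yl})(x)\circ b_{xy}=t_{xl}(x)\circ b_{xy}.$$
They form an isomorphism of presheaves on $G$. Hence $\Psi\cong\xi_l$. □

Let $A=A_1\otimes\dots\otimes A_k$ and $\mathbf A=\hat A_1\otimes\dots\otimes\hat A_k$. By Proposition 4.1.5, $\mathcal V$-modules $\mathbf A\nrightarrow\hat B$ are the objects of $\mathcal V_{A^{\mathrm{op}}\otimes B}$. A representable $(S,M)$, with $M\colon|S|\otimes A\nrightarrow B$, corresponds to the linear functor $\Phi M(\langle S\rangle\boxtimes-)$.

4.3.4. **Corollary.** *The $\mathcal V$-functors $\mathbf A\to\hat B$ are, up to isomorphism, exactly the objects $(S,f)$ in which $f\colon|S|\otimes A\to B$ is a functor.*

*Proof.* Such an object sends lists of terms to terms, so it is a $\mathcal V$-functor.

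Conversely, let $\Psi$ be a $\mathcal V$-functor, and let $y_i$ be a name of type $A_i^{\mathrm{op}}$ for each $i$. By Lemma 4.3.2, $\Psi(y_1)\cdots(y_k)$ is the value of $\Psi$ at the list of terms $\langle y_i^-\rangle$. So it is a term, and in particular representable. Applying Proposition 4.3.3 $k$ times shows that $\Psi\cong(S,M)$ for some $S$ and $M$. The value just considered is $(S\sqcup y_1^-\sqcup\dots\sqcup y_k^-,M)$. Since this is a term, $M$ is a functor. □

4.3.5. **Theorem** (embedding theorem)**.** *For any small compact equipment $\mathfrak B$ there is an ordinary locally presentable cosmos $\mathcal V$ and a symmetric monoidal homomorphism $\Phi\colon\mathfrak B_2\to\mathrm{Prof}(\mathcal V)$, written $A\mapsto\hat A$ on categories, with the following properties.*

*(i) $\Phi$ is locally faithful and full on invertible 2-cells. If every category of $\mathfrak B$ has a trace class, then $\Phi$ may be chosen locally fully faithful.*

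*(ii) $\Phi$ preserves and reflects right liftings and right extensions.*

*(iii) A module $M\colon A_1\otimes\dots\otimes A_k\nrightarrow B$ is a functor if and only if $\Phi M$ is a $\mathcal V$-functor $\hat A_1\otimes\dots\otimes\hat A_k\to\hat B$.*

*(iv) $\Phi$ preserves and reflects opposites and functor categories.*

In (iv), a functor category out of $A_1\otimes\dots\otimes A_k$ corresponds to one out of $\hat A_1\otimes\dots\otimes\hat A_k$.

*Proof.* Apply case $(h)$ or $(\tau)$ to $\mathfrak B_2$. Parts (i) and (ii) are Theorem 4.2.1 and Observation 4.2.2. Part (iii) follows from Corollary 4.3.4, because $(\emptyset,M)\cong(S,f)$ forces $S=\emptyset$ and $M\cong f$, by Lemma 3.3.3(ii).

For opposites, Lemma 4.3.2 and (iii) leave one point to check. Suppose that $f$ is a functor and $\Phi f$ has an inverse $\mathcal V$-functor. Write that inverse as $(S,g)$. Then $(S,fg)\cong(\emptyset,\mathrm{id})$, so $S=\emptyset$. By (i), the functor $g$ is inverse to $f$.

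For functor categories, consider $e\colon E\otimes A\nrightarrow B$, with $A$ and $\mathbf A$ as above. By (ii) and (iii), we may assume that $e$ and $\Phi e$ are functors satisfying 2.2.2(b). It remains to compare the two instances of 2.2.2(a).

Suppose that $e$ satisfies 2.2.2(a). A $\mathcal V$-functor $\mathbf A\to\hat B$ has the form $(S,f)$, and $f\cong e(g\otimes A)$ for some functor $g\colon|S|\to E$. So it is the image of the term $(S,g)\in\hat E$. This is the case $Z=1$ of 2.2.2(a) for $\Phi e$, which suffices in $\mathrm{Prof}(\mathcal V)$.

Conversely, suppose that $\Phi e$ satisfies 2.2.2(a), and let $f\colon Z\otimes A\to B$ be a functor. Then $\Phi f$ factors through $\Phi e$ by a $\mathcal V$-functor $(S,g)\colon\hat Z\to\hat E$. That is, $(S,e(g\otimes A))\cong(\emptyset,f)$. So $S=\emptyset$ and $f\cong e(g\otimes A)$. □

## 5. The transfer principle

In §5.1 we specify the statements that transfer and deduce the principle. In §5.2 we describe its limits.

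### 5.1. Universal sentences.

5.1.1. **Definition.** A *shape* is a small symmetric monoidal bicategory $\mathfrak F$ with a set of distinguished objects, called *symbols*, such that every object is a tensor product of symbols. Typically $\mathfrak F$ is freely generated by the data named in a theorem.

A *situation* of shape $\mathfrak F$ in a compact equipment $\mathfrak B$ is a symmetric monoidal homomorphism $D\colon\mathfrak F\to\mathfrak B_2$, together with a category underlain by $DA$ for each symbol $A$. A *condition* is an assertion of one of the following forms about specified cells of $\mathfrak F$. The letters $A$, $A'$, $A_i$, $B$ and $E$ denote symbols.

(a) $D\alpha=D\beta$.

(b) $D\alpha$ is invertible.

(c) $DM\cong DN$.

(d) $D\alpha$ exhibits a right lifting, or a right extension.

(e) $DM\colon A_1\otimes\dots\otimes A_k\nrightarrow B$ is a functor.

(f) $DM\colon A'\otimes A\nrightarrow1$ exhibits $A'$ as the opposite of $A$.

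(g) $DM\colon E\otimes A_1\otimes\dots\otimes A_k\nrightarrow B$ exhibits $E$ as a functor category.

A *universal sentence* asserts that a given Boolean combination of conditions, possibly infinite, holds in every situation of a given shape.

5.1.2. **Example.** These conditions express the basic notions of enriched category theory.

- The right adjoint module $f^*$ of a functor $f$ is the right lifting of the identity through $f$. The functor $f$ has a right adjoint functor when $f^*$ is a functor.
- A functor $f$ is fully faithful when the identity is the right lifting of $f$ through itself. It is dense when the same holds for $f^*$.
- The limit of $d\colon J\to A$ weighted by $w\colon J\nrightarrow I$ is the right extension of $d$ along $w$, provided that this is a functor. If $w$ is a functor, the limit is the pointwise right Kan extension. Colimits are obtained using opposites.
- A functor $g$ preserves this limit when the right extension remains one after composition with $g$.
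- The category $A$ has *all* $w$-weighted limits when the evaluation functor $A^J\otimes J\to A$ has a limit weighted by $A^J\otimes w$.

5.1.3. **Theorem** (transfer principle)**.** *The following are equivalent for a universal sentence.*

*(i) It holds for $\mathcal V$-categories, for every ordinary locally presentable cosmos $\mathcal V$.*

*(ii) It holds for $\mathcal W$-enriched $\infty$-categories, for every presentably symmetric monoidal $\infty$-category $\mathcal W$.*

*(iii) It holds in every small compact equipment.*

*Proof.* **(i)$\Rightarrow$(iii):** Let $D$ be a situation in a small compact equipment. Then $\Phi D$, with the categories $\widehat{DA}$, is a situation in $\mathrm{Prof}(\mathcal V)$. By Theorem 4.3.5, each condition has the same truth value for $D$ as for $\Phi D$.

**(iii)$\Rightarrow$(ii):** Let $D$ be a situation in $\mathrm{Prof}(\mathcal W)$. Close its image under tensor products, opposites, duality data, composition, right liftings and right extensions. Adjoin all functors between the categories so obtained, which form a set up to isomorphism, and all higher cells between the modules so obtained. After countably many repetitions we have a small, locally full sub-equipment containing the image of $D$.

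Each condition has the same truth value there as in $\mathrm{Prof}(\mathcal W)$. For (d), this holds because the sub-equipment contains the true liftings and extensions. For (g), use also that 2.2.2(a) can be tested at $Z=1$.

**(ii)$\Rightarrow$(i):** An ordinary base is a base. □

5.1.4. *Remark.* Suppose that we consider only situations whose categories are non-empty. Then (i) and (ii) remain equivalent even for sentences that contain arbitrary quantifiers over the 2-cells between given modules. Indeed, every category of the sub-equipment above is non-empty and so has a trace class. We may therefore take $\Phi$ locally fully faithful. The categories $\hat A$ are always non-empty.

5.1.5. **Example.** Many classical theorems are universal sentences. Among them are:

- the Fubini theorem for weighted limits, and the pointwise computation of limits in functor categories [11, §3.3];
- the theorem that if $jp$ is dense and $j$ is fully faithful, then $j$ and $p$ are dense [11, §5.2];
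- the equivalence of the invertibility conditions in Day's reflection theorem [2].

Their classical proofs therefore establish them for $(\infty,1)$-categories, for $(\infty,n)$-categories and for $\infty$-categories enriched in any base. We do not claim that these particular instances are new, only that they need no separate proof.

### 5.2. The limits of transfer.

It is essential that the classical theorem hold over every base, even if one cares only about unenriched $\infty$-categories.

5.2.1. **Proposition.** *There is a universal sentence that holds for ordinary categories and fails for $(\infty,1)$-categories.*

*Proof.* Modules $1\nrightarrow1$ are sets or spaces, and right liftings between them are exponentials. So the following is a universal sentence: for all $X$ and $Y$, and all maps $Y\to1$ and $Y^Y\to1$, if $X\to X^Y$ is invertible then so is $X\to X^{(Y^Y)}$.

For sets, the hypothesis says that $X$ is a singleton, or $Y$ is a singleton, or $X$ is empty and $Y$ is not. The conclusion holds in each case. For spaces, take $X=S^0$ and $Y=S^1$. The hypothesis holds because $S^1$ is connected. The conclusion fails because $\mathrm{Map}(S^1,S^1)$ is not. □

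5.2.2. *Remark.* Local full faithfulness in Theorem 4.3.5 does require a hypothesis. A $\mathcal V$-category either has a trace class or is empty. In the latter case any two parallel 2-cells between modules into it are equal. In the product of two copies of $\mathrm{Prof}(\mathrm{Set})$, the category $(1,\emptyset)$ has neither property.

5.2.3. *Remark.* The comparison $\hat A\otimes\hat B\to\widehat{A\otimes B}$ is an equivalence in $\mathrm{Prof}(\mathcal V)$, that is, a Morita equivalence. It is not an equivalence of $\mathcal V$-categories, and this is why the target in condition (e) is a single symbol. The base $\mathcal V$ need not be cartesian, even when $\mathcal W$ is.

We also make no claim that $\Phi$ preserves comma objects or Eilenberg–Moore objects. The homotopy 2-category does not see their full universal properties, and the weak comma objects of [20] remain the appropriate tool for the former.
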